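\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title[Equilibrium states for singular hyperbolic attractors]{Uniqueness of equilibrium states for singular hyperbolic attractors in dimension 3: a short proof and the exceptional orbits}
\author{Claude}
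\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leplaideur's theorem on uniqueness, full support and analyticity for equilibrium states of H\"older potentials on a 3-dimensional singular hyperbolic attractor. The published statement needs a correction: finitely many periodic orbits, which we call exceptional, must be counted together with the singularities. We prove the corrected statement for all $C^1$ vector fields. We show that the original uniqueness statement holds exactly when there is no exceptional orbit, and we exhibit a geometric Lorenz attractor which has one. The measure of maximal entropy is unique in all cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a uniformly hyperbolic attractor, each H\"older potential has exactly one equilibrium state \cite{BR}. Singular hyperbolic attractors \cite{MPP}, of which the Lorenz attractor is the model, behave differently, because the Dirac mass at a singularity can be an equilibrium state. Leplaideur \cite[Theorem A]{Le} stated that in dimension 3 nothing else can go wrong. According to that theorem, there is at most one regular equilibrium state, it has full support, and the pressure is analytic and strictly convex until the singularities take over.

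Two other methods have since been developed. Pacifico, Yang and Yang \cite{PYY2} use a specification criterion. They obtain uniqueness in any dimension when no singularity is an equilibrium state, under hypotheses on the invariant manifolds of a periodic orbit which hold $C^1$-openly and densely. Li and Liu \cite{LL}, and independently Buzzi, Crovisier, Lima, Luo and Yang \cite{BCLLY}, extend Sarig's symbolic dynamics to flows with singularities. They obtain at most one regular hyperbolic equilibrium state in each homoclinic class of measures. To deduce Leplaideur's theorem from these codings, one would still have to identify the classes and to prove analyticity.

The proof given here uses none of these results. It needs no Pesin theory, no specification, no linearization, no global cross-section and no smoothness of the stable foliation. Its inputs are three standard facts about the attractor (\S\ref{ss:facts}) and the theory of Gibbs measures on a full shift (Theorem \ref{t:gibbs}).

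The proof also shows that \emph{the theorem of \cite{Le} is false as stated}. Strict convexity of course fails for constant potentials. More seriously, on some attractors a periodic orbit can be a second regular equilibrium state. Apart from the affine case, we prove the original statement for every attractor for which it is true, and a corrected statement for all the others.

\subsection{Setting and statement of the results}
Let $X$ be a $C^1$ vector field on a closed 3-manifold, with flow $f_t$. A \emph{singular hyperbolic attractor} is a compact attracting set $\Lambda$ with a dense forward orbit, containing at least one singularity, and carrying a dominated splitting $E^{ss}\oplus E^{cu}$. Here $E^{ss}$ is a uniformly contracted line field, and area is uniformly expanded in the planes $E^{cu}$. The singularities in $\Lambda$ are hyperbolic, as in \cite{MM}, to which \cite{Le} refers for the definition. We write $\Sing$ for the finite set that they form.

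Measures are probabilities on $\Lambda$ invariant under the flow, and $h(\mu)$ is the entropy of $f_1$. An \emph{equilibrium state} for $V:\Lambda\to\mathbb R$ is a measure which realizes
\[
\CP(V)=\sup_\mu\Big\{h(\mu)+\int V\,d\mu\Big\}.
\]
An ergodic measure is \emph{regular} if it gives no mass to $\Sing$.

\begin{definition}
A periodic orbit in $\Lambda$ is \emph{exceptional} if the closure of its stable manifold does not contain $\Lambda$. Let $\CE$ be the set of ergodic measures carried by a singularity or by an exceptional orbit. The other ergodic measures are \emph{ordinary}.
\end{definition}

When there is no exceptional orbit, ordinary means regular. The next three theorems are then Theorems A, B and C of \cite{Le}, with the affine case set apart and with $C^2$ weakened to $C^1$.

\begin{theoremalph}\label{A}
A H\"older potential $V$ on a 3-dimensional singular hyperbolic attractor has at most one ordinary equilibrium state. If there is one, it has full support and positive entropy. Moreover, there is $\beta_c\in(0,+\infty]$ with the following properties.
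\begin{enumerate}
\item For $0\le\beta<\beta_c$, the potential $\beta V$ has a unique equilibrium state, and it is ordinary. The function $\beta\mapsto\CP(\beta V)$ is analytic on $[0,\beta_c)$. It is strictly convex there, unless $V$ has the same integral for all ordinary measures, in which case it is affine.
\item For $\beta>\beta_c$, all ergodic equilibrium states of $\beta V$ belong to $\CE$.
\end{enumerate}
\end{theoremalph}

\begin{theoremalph}\label{B}
If no measure in $\CE$ maximizes $\int V\,d\mu$, then $\beta_c=+\infty$.
\end{theoremalph}

\begin{theoremalph}\label{C}
The measure of maximal entropy is unique and has full support.
\end{theoremalph}

The last result says that exceptional orbits are rare, but that they cannot be left out of the statement.

\begin{theoremalph}\label{D}
\begin{enumerate}
\item Every exceptional orbit attracts an unstable separatrix of a singularity. Hence $\CE$ is finite, and Kupka--Smale vector fields have no exceptional orbit.
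\item Let $\gamma$ be exceptional and $V=-d(\cdot,\gamma)$. Then $\beta_c<+\infty$, and $\beta_cV$ has two regular ergodic equilibrium states, one of which is carried by $\gamma$.
\item There is a smooth geometric Lorenz attractor with an exceptional orbit.
\end{enumerate}
\end{theoremalph}

\subsection{Plan of the paper and main ingredients}
Section \ref{s:cross} is topological. Area expansion alone provides small cross-sections with good boundaries. It also shows that the return map along the stable leaves has finitely many images, and this determines which stable manifolds are dense. The locally eventually onto property claimed in \cite{Le} near every regular measure fails at an exceptional orbit.

Section \ref{s:shift} codes returns by a full shift. The main observation is that a single scalar condition, a lower bound on the past speed $|X|$, gives both the Markov property and bounded distortion. Section \ref{s:thermo} lifts equilibrium states to this shift, and Section \ref{s:end} concludes.

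Several ideas are borrowed. Inducing on full branches, and bounding long returns by means of Bernoulli measures, is the strategy of \cite{Le}. Our rectangles combine the adapted sections of \cite{APPV} with the nice intervals of \cite{Ma}. The density of the stable manifolds of the singularities, which we reprove, is known from \cite{MP}. Lemma \ref{l:finite} adapts a classical argument for piecewise monotone maps. Measuring sizes relative to $|X|$ is Liao's idea, also central in \cite{PYY2,LL,BCLLY}. Cutting orbits at their first good return follows the use of hyperbolic times in \cite{Pi}. Lemma \ref{l:lsc} is a form of strong positive recurrence, as in \cite{BCS,LL}. Exceptional orbits are analogous to the exceptional sets which cause phase transitions for rational maps \cite{MS}, and our example lies at the classical bifurcation where a lacuna appears \cite{ABS}.

\section{Cross-sections with good boundaries}\label{s:cross}

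\subsection{Standard facts}\label{ss:facts}
\begin{enumerate}
\item[(F1)] There is a compact forward invariant neighbourhood $U$ of $\Lambda$ with $\bigcap_{t\ge 0} f_tU=\Lambda$. On $U$, the bundle $E^{ss}$ extends to a continuous, invariant, contracted line field, tangent to an invariant topological foliation $W^{ss}$ with $C^1$ leaves \cite{AM}.
\item[(F2)] $\Lambda$ contains no arc of a leaf of $W^{ss}$ \cite[\S2]{APPV}.
\item[(F3)] The map $\mu\mapsto h(\mu)$ is upper semicontinuous, and $h_{top}=\CP(0)>0$ \cite[Theorems A and C]{PYY1}. In particular equilibrium states exist.
\end{enumerate}
The usual cone argument gives a forward invariant family of planes over $U$, called \emph{admissible}. It contains all planes close to $E^{cu}|_\Lambda$ and is uniformly transverse to $E^{ss}$. For some $\chi>0$, all admissible $\Delta$, all unit vectors $w\in\Delta$ and all $t\ge0$,
\begin{equation}\label{e:cone}
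|\det Df_t|_\Delta|\ge C^{-1}e^{3\chi t},\qquad
\|Df_t|_{E^{ss}}\|\le Ce^{-\chi t}\min\{1,|Df_tw|\}.
\end{equation}

On $\Lambda$ we have $X\in E^{cu}$, because the $E^{ss}$-component of $X$ is invariant and bounded. Call $x\in\Lambda$ \emph{transitive} if $\omega(x)=\Lambda$. A transitive orbit accumulates on each singularity $\sigma$, so $W^s(\sigma)$ contains a regular point of $\Lambda$. Since $X\notin E^{ss}$ there, $W^s(\sigma)$ is a surface. Thus $W^u(\sigma)\setminus\{\sigma\}$ consists of two orbits, the \emph{separatrices} of $\sigma$.

For $z\in\Lambda$, let $W^s(z)$ be the set of $y\in U$ such that $f_ty\in W^{ss}(f_sz)$ for some $s,t\ge0$.

\subsection{Discs and $u$-arcs}
A \emph{disc} at a regular point $z\in\Lambda$ is a small smooth open disc $D\subset U$ through $z$ whose closure is transverse to $X$. Sliding $W^{ss}$ along the flow foliates $D$ by $C^1$ curves, which we call \emph{leaves}. We use coordinates centred at $z$ in which the leaf of $z$ has vertical tangent and $E^{cu}(z)\cap T_zD$ is horizontal.

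A \emph{$u$-vector} is a vector tangent to $D$ which spans an admissible plane with $X$. A \emph{$u$-arc} is a $C^1$ arc in $D$ tangent to $u$-vectors. Since $D$ is small, horizontal segments are $u$-arcs, all $u$-arcs are graphs of bounded slope, and leaves are almost vertical. So a $u$-arc $A$ has bounded length $|A|$ and meets each leaf at most once. By compactness, it is short if its endpoints lie on nearby leaves. Constants $C$ may depend on the discs, and $\eps_0>0$ is a lower bound for their return times.

A \emph{hitting time} on a $u$-arc $A$ is a continuous function $\tau>0$ such that $Hy=f_{\tau(y)}y$ lies in a given disc $D'$. Then $\tau$ is $C^1$ and $HA$ is a $u$-arc. Two different hitting times on an arc stay at least $\eps_0$ apart. Since $DHv\wedge X=Df_\tau v\wedge Df_\tau X$, area expansion gives
\begin{equation}\label{e:exp}
|DHv|\ge C^{-1}e^{3\chi\tau(y)}|v|\qquad\text{for } v\in T_yA.
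\end{equation}

\begin{lemma}\label{l:blow}
Let $[a,b]\subset D$ be a $u$-arc, and let $\tau$ be a hitting time on $(a,b]$ which tends to $+\infty$ at $a$. Then $a\in W^s(\Sing)$, and $e=\lim_{y\to a}Hy$ lies on a separatrix.
\end{lemma}

\begin{proof}
The limit $e$ exists because $H(a,b]$ has finite length, and $e\in\Lambda$ because $\tau\to+\infty$. It suffices to show that $\omega(a)\cup\alpha(e)$ contains no regular point $p$. If it does, slide $p$ along the flow and take a disc $S$ at $p$ whose closure misses $\ol D\cup\ol{D'}$.

The forward orbit of $a$, or the backward orbit of $e$, crosses $S$ at a sequence of points tending to $p$. For $y$ near $a$, the $k$-th crossing gives a hitting time $s_k(y)\in(0,\tau(y))$ of $S$, and these functions are distinct. Continue each $s_k$ towards $b$ as far as possible, and let $\Gamma_k\subset S$ be its image. As $s_k$ cannot reach $0$ or $\tau$, it stops only at $b$ or when $\Gamma_k$ reaches $\partial S$. The orbit of $b$ crosses $S$ finitely often before time $\tau(b)$. So almost all $\Gamma_k$ reach $\partial S$, and $\sum_k|\Gamma_k|=\infty$.

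On the other hand, for each $y$ the numbers $\tau(y)-s_k(y)$ are positive and $\eps_0$-separated. Hence \eqref{e:exp} gives
\[
\sum_k|\Gamma_k|\le C\sum_{j\ge0}e^{-3\chi\eps_0j}\,|H(a,b]|<\infty,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:dense}
Every $u$-arc meets $W^s(\Sing)$.
\end{lemma}

\begin{proof}
Suppose that a compact $u$-arc $A\subset D$ does not. Take $x$ in its interior and a regular point $p\in\omega(x)$. After sliding $p$, take a disc $D'$ at $p$ whose closure misses $\ol D$. The orbit of $x$ crosses $D'$ at a sequence of points tending to $p$. These crossings extend to distinct hitting times on maximal subarcs of $A$, and by Lemma \ref{l:blow} none of them blows up.

Only finitely many of them extend from $x$ to an endpoint of $A$. Otherwise, being $\eps_0$-separated, they would tend to $+\infty$ uniformly on that half of $A$, and by \eqref{e:exp} their images would be arbitrarily long. So almost all the images have both ends on $\partial D'$. It follows that every leaf of $D'$ close to $p$ is met by the orbit of an interior point of $A$.

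One of these leaves contains a transitive point. We may therefore start again with $\omega(x)=\Lambda$ and choose $p\in W^s(\Sing)$. Then $A$ meets $W^s(\Sing)$, a contradiction.
\end{proof}

\subsection{Rectangles}
\begin{definition}
A \emph{rectangle} is an open region $\Sigma$ with $\ol\Sigma\subset D$, bounded by two leaves (the \emph{sides}) and by two horizontal segments (the \emph{lids}), one above and one below the horizontal axis, such that:
\begin{enumerate}
\item[(R1)] the lids miss $\Lambda$, and no orbit starting in $\ol\Sigma$ meets them at a positive time;
\item[(R2)] the sides lie in $W^s(\Sing)$, and their forward orbits never enter $\Sigma$.
\end{enumerate}
\end{definition}

We record two properties of leaves. A vector tangent to a leaf has the form $v=w+bX$ with $w\in E^{ss}$. If $G$ is a local return map to $D$ with time $r$, then $DGv=Df_rw+(b+dr(v))X$ is tangent to $D$. Hence
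\begin{equation}\label{e:stable}
|dr(v)|\le C|v|,\qquad |DGv|\le Ce^{-\chi r}|v|.
\end{equation}
So, under (R1), a return of one point to $\Sigma$ extends to its whole leaf in $\Sigma$, and this leaf is sent into a single leaf.

Next, suppose that an orbit meets a short leaf twice. Then $y$ and $f_ty$ lie on the same leaf of $W^{ss}$, for some point $y$ of that orbit and some $t>0$. So $f_{kt}y$ converges as $k\to\infty$, and \emph{a recurrent point on that leaf is periodic}.

\begin{lemma}\label{l:rect}
Every regular recurrent point $z\in\Lambda$ lies in arbitrarily small rectangles.
\end{lemma}

\begin{proof}
By (F2), $z$ is interior to arbitrarily short segments $\xi$ of its leaf with endpoints $z^\pm\notin\Lambda$. We can arrange that no orbit starting on $\xi$ meets $z^\pm$ at a positive time. This is automatic if $z$ is not periodic. If $z$ is periodic, its Poincar\'e map $G$ contracts the leaf, and it suffices to have $G\xi\subset\operatorname{int}\xi$. When $G$ reverses the leaf, we get this by choosing $z^-$ between $Gz^+$ and $G^{-1}z^+$.

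Thicken $\xi$ to a narrow region $\Sigma_0$ with lids through $z^\pm$. Then (R1) holds. Otherwise, letting the width tend to $0$, we would get an orbit from $\xi$ to $z^\pm$ if the times stay bounded, and $z^\pm\in\Lambda$ if they do not.

By Lemma \ref{l:dense}, choose a leaf of $\Sigma_0$ in $W^s(\Sing)$ on each side of $z$. These two leaves and their returns lie in finitely many leaves, none of which contains $z$. Remove those leaves, and let $\Sigma$ be the component of $z$.
\end{proof}

Let $I$ be the intersection of a rectangle $\Sigma$ with the horizontal axis, and let $\pi:\ol\Sigma\to\ol I$ be the projection along leaves. Let $F$ be the first return map to $\Sigma$, let $r_n$ be the $n$-th return time, and put $g=\pi\circ F|_I$. Then $\pi F=g\pi$. By (R1) and (R2), an orbit from $\ol\Sigma$ cannot meet $\partial\Sigma$ at a positive time and later enter $\Sigma$. So the domain of $F^n$ is an open union of leaves, on which $r_n$ is $C^1$.

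A \emph{branch of order $n$} is a component $J$ of the domain of $g^n$, and $\pi^{-1}J\cap\Sigma$ is its \emph{strip}. If two branches meet, the one of higher order is contained in the other. Since $F^nJ$ is a $u$-arc, $g^n$ is strictly monotone on $J$. The branch is \emph{full} if $g^nJ=I$.

Let $Q\subset\ol I$ be the finite set formed by $\partial I$ and by the projections of the first points in $\Sigma$ of the separatrices.

\begin{lemma}\label{l:images}
A branch of order $n$ on which $r_n$ is bounded is full. For every branch $J$ of order $1$, both endpoints of $gJ$ belong to $Q$.
\end{lemma}

\begin{proof}
Let $a$ be an endpoint of a branch $J$ of order $n$, and let $e\in\ol\Sigma$ be the limit of $F^ny$ as $y\to a$. Suppose that $r_n(y)$ does not tend to $+\infty$. Then $e$ is on the forward orbit of $a$, so it is not on a lid. If $e$ were in $\Sigma$, then (R1) and (R2) would give $a\in I$, and the $n$ returns of $y$ would converge to returns of $a$. Thus $a\in J$, which is absurd. So $e$ is on a side, and the first claim follows.

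Now let $n=1$, and suppose that $e$ is not on a side. Then $r_1(y)\to+\infty$, so $e$ lies on a separatrix by Lemma \ref{l:blow}, and $e\in\Sigma$ by (R1). The backward orbit of $e$ does not meet $\Sigma$, for otherwise $Fy$ would not be the first return of $y$ when $y$ is near $a$. Hence $\pi e\in Q$.
\end{proof}

\subsection{Dense stable manifolds}
In this subsection we assume that every leaf of $\Sigma$ meets $\Lambda$.

\begin{lemma}\label{l:finite}
Let $B\ne I$ be a nonempty relatively closed subset of $I$ with $g^{-1}B\subset B$. Then $B$ is finite and meets $Q$.
\end{lemma}

\begin{proof}
A transitive orbit gives a point $x_0\in I\setminus B$ whose iterates $x_n=g^nx_0$ are dense in $I$. They all avoid $B$. By \eqref{e:exp}, for each $\eps>0$ there is $\delta\in(0,\eps)$ with the following property: an interval contained in a branch of order $k$ is shorter than $\eps$ if its image under $g^k$ is shorter than $\delta$. By Lemma \ref{l:images}, a closed interval which contains $x_k$ and misses $Q$ can be pulled back by $g$ to an interval containing $x_{k-1}$. Endpoints in $B$ are pulled back to points of $B$.

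Let $C_n$ be the component of $I\setminus B$ containing $x_n$. Choose $\eps$ smaller than $|C_0|$ and than the lengths of the finitely many components whose closure meets $Q$. Suppose that $|C_n|<\delta$. Then $\ol{C_n}$ misses $Q$, and its pull-back contains $C_{n-1}$. So $|C_{n-1}|<\eps$, and $\ol{C_{n-1}}$ misses $Q$. Continuing, we find that each $C_k$ with $k<n$ lies in a branch of order $n-k$ and is mapped into $C_n$. Hence $|C_0|<\eps$, a contradiction. So there are only finitely many distinct $C_n$. Their union is dense, so $B$ is finite.

Suppose that $B\cap Q=\emptyset$. Choose $\eps<d(B,Q\cup\{x_0\})$, and $n$ such that $x_n$ is within $\delta$ of some $q\in B$. The same induction pulls $[x_n,q]$ back to an interval shorter than $\eps$ which joins $x_0$ to $B$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{p:ws}
Let $z\in\Sigma\cap\Lambda$ be recurrent. Then either $\Lambda\subset\ol{W^s(z)}$, or $z$ is periodic, $\pi(W^s(z)\cap\Sigma)$ is finite, and $W^s(z)$ contains a separatrix.
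\end{proposition}

\begin{proof}
Let $B$ be the closure in $I$ of $\pi(W^s(z)\cap\Sigma)$. Since $g$ is a local homeomorphism, $g^{-1}B\subset B$. If $B=I$, the forward invariant closed set $\ol{W^s(z)}$ contains a transitive point, hence contains $\Lambda$. Otherwise $B$ is finite and meets $Q$. Then $z$ returns twice to the same leaf, so it is periodic, and a separatrix meets $W^s(z)$.
\end{proof}

\section{Construction of a full shift}\label{s:shift}

\subsection{Slow approach to the singularities}
Let $L=\sup\|\nabla X\|$. For $y\in U$, $x\in\Lambda$ and $t\ge0$, put
\[
\kappa(y,t)=\min_{0\le s\le t}e^{\chi(t-s)}|X(f_sy)|,\qquad
\kappa(x)=\inf_{s\ge0}e^{\chi s}|X(f_{-s}x)|.
\]
In a rectangle, put $\kappa_n(y)=\kappa(y,r_n(y))$. Directly from the definitions,
\begin{equation}\label{e:cocycle}
\kappa(y,s+t)=\min\{e^{\chi t}\kappa(y,s),\kappa(f_sy,t)\},\qquad
\kappa(f_tx)=\min\{e^{\chi t}\kappa(x),\kappa(x,t)\}.
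\end{equation}
The function $\log|X|$ is $L$-Lipschitz along orbits. So $\log\kappa(y,t)$ and $\log\kappa(f_tx)$ are $(L+\chi)$-Lipschitz in $t$ when they are finite.

\begin{lemma}\label{l:max}
For every measure $\nu$ and every $c>0$, we have $\nu\{\kappa<c\}\le(1+L/\chi)\,\nu\{|X|<c\}$.
\end{lemma}

\begin{proof}
If $\kappa(x)<c$, then $|X(f_{-t}x)|<ce^{-\chi t}$ for some $t>0$. Hence $|X(f_{-s}x)|<c$ for $t\le s\le(1+\chi/L)t$. So a backward time average of the indicator of $\{|X|<c\}$ is at least $\chi/(L+\chi)$. Apply the maximal ergodic inequality.
\end{proof}

\subsection{Good branches}
Fix a disc $D$ and $c>0$. A branch of order $n$ is \emph{good} if $\kappa_n(x)\ge c$ for some $x$ in its strip. We extend H\"older potentials to $U$.

\begin{lemma}\label{l:dist}
The following holds in every sufficiently small rectangle in $D$.
\begin{enumerate}
\item If $y$ and $y'$ lie on the same leaf, then $\kappa_n(y')\ge\kappa_n(y)/2$.
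\item A good branch is full. On its strip, $r_n$ is bounded and $\kappa_n\ge c/4$.
\item Let $V$ be $\alpha$-H\"older. On the strip of a good branch, $\int_0^{r_n(y)}V(f_ty)\,dt$ varies by at most $C|\xi|^\alpha$ along a segment $\xi$ of a leaf, and by at most $C|F^nA|^\alpha$ along a $u$-arc $A$. The constant does not depend on the branch.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, constants depend on $D$, $c$ and $V$, but not on the rectangle or on $n$.

\emph{Along leaves.} Let $v=w+bX$ be tangent to a leaf at $y$. Since $X(y)$ lies in an admissible plane, \eqref{e:cone} gives $|Df_tw|\le C|X(f_ty)||v|$. The same bound then holds for $Df_tv$. So $\log|X\circ f_t|$ is Lipschitz along leaves, uniformly in $t\ge0$. So is $r_n$, by \eqref{e:stable}. This proves (1). The first half of (3) follows too, because after a time shift $O(|\xi|)$ two points of $\xi$ lie on the same leaf of $W^{ss}$, at distance $O(|\xi|)$.

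\emph{Along $u$-arcs.} Let $v$ be a $u$-vector at a point $y$ with $\kappa_n(y)\ge c/4$. Put $r=r_n(y)$ and $\ell=|DF^nv|$. Write $Df_tv=w_t+a_tX$ with $w_t\perp X$. For $0\le t\le r$, area expansion and the definition of $\kappa_n$ give
\[
|w_t|\,|X(f_ty)|\le Ce^{-3\chi(r-t)}\ell,\qquad |X(f_ty)|\ge\tfrac c4e^{-\chi(r-t)}.
\]
Differentiating $a_t=\langle Df_tv,X\rangle/|X|^2$ with the variational equation, we get
\[
|\dot a_t|=\frac{|\langle\nabla_{w_t}X,X\rangle+\langle w_t,\nabla_XX\rangle|}{|X|^2}
\le\frac{2L|w_t|}{|X|}\le Ce^{-\chi(r-t)}\ell.
\]
Also $|a_0|\le C|v|\le Ce^{-3\chi r}\ell$. Therefore $|Df_tv|\le Ce^{-\chi(r-t)}\ell$ for $0\le t\le r$, and hence for $0\le t\le r+1$. Since $DF^nv=Df_rv+dr_n(v)X$, we also have $|dr_n(v)|\le C\ell$.

Let $A$ be a $u$-arc on which $\kappa_n\ge c/4$, and let $x,y\in A$. As the rectangle is small, so is $|F^nA|$. Integrating along $A$ gives
\begin{equation}\label{e:back}
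|r_n(x)-r_n(y)|\le C|F^nA|,\qquad d(f_tx,f_ty)\le Ce^{-\chi(r_n(x)-t)}|F^nA|\quad(0\le t\le r_n(x)).
\end{equation}
Since $|X|$ is Lipschitz, it follows that $|\kappa_n(x)-\kappa_n(y)|\le C|F^nA|<c/2$.

Suppose now that $\kappa_n(x)\ge c$, and move from $x$ along the horizontal segment in its strip. By the last inequality, the continuous function $\kappa_n$ cannot drop to $c/2$. By (1), $\kappa_n\ge c/4$ on the whole strip. By \eqref{e:back} and \eqref{e:stable}, $r_n$ is bounded there, so the branch is full by Lemma \ref{l:images}. Finally, \eqref{e:back} gives the second half of (3).
\end{proof}

\subsection{The scheme of a measure}
Near $\Sigma$, a measure $\nu$ has the form $\nu^\Sigma\times dt$, where $\nu^\Sigma$ is a finite measure on $\Sigma$. For ergodic $\nu$, the number $\nu^\Sigma(Y)$ is the almost sure frequency of visits to $Y\subset\Sigma$, in the past and in the future.

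Let $\mu$ be a regular ergodic measure. By Lemma \ref{l:max}, $\mu\{\kappa>3c\}>0$ for some $c>0$. Choose a regular recurrent point in the support of the restriction of $\mu$ to this set. Choose a rectangle $\Sigma$ around it as in Lemma \ref{l:dist}. Since $\log\kappa$ is Lipschitz along orbits, $\mu^\Sigma\{\kappa>2c\}>0$. We call $(\Sigma,c)$ a \emph{scheme for $\mu$}, and we put
\[
Y=\{x\in\Sigma\cap\Lambda:\ \kappa(x)>c\}.
\]
If $x\in\Sigma\cap\Lambda$ and $F^nx\in Y$, then $\kappa_n(x)>c$. By recurrence, there are therefore good branches of arbitrarily large order. They are full, so every leaf of $\Sigma$ meets $\Lambda$, and Proposition \ref{p:ws} applies. Applying this to periodic measures, we get the following.

\begin{corollary}\label{c:exc}
Every exceptional orbit attracts a separatrix. In particular $\CE$ is finite.
\end{corollary}

A \emph{letter} is a good branch which is not contained in a good branch of lower order. Let $\CA$ be the set of letters, and write $J_a$ and $n(a)$ for the interval and the order of $a\in\CA$. The intervals $J_a$ are pairwise disjoint.

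A point $y$ \emph{follows} the word $a_0\dots a_k$ if $\pi y\in J_{a_0}$, $\pi F^{n(a_0)}y\in J_{a_1}$, and so on. The \emph{order} of the word is $\sum_i n(a_i)$. Letters are full, so the points of $I$ which follow a given word form a full branch, its \emph{cylinder}. We will use the following property repeatedly:
\begin{equation}\label{e:sync}
\text{if $\kappa_n(y)\ge c$, then $y$ follows a word of order exactly $n$.}
\end{equation}
Indeed, $\pi y$ lies in a good branch of order $n$, hence in a letter $a$ with $n(a)\le n$. If $n(a)<n$, then $\kappa_{n-n(a)}(F^{n(a)}y)\ge c$ by \eqref{e:cocycle}, and we continue by induction.

Let $\Omega=\CA^{\mathbb Z}$. Call $\Phi:\Omega\to\mathbb R$ \emph{H\"older} if there are $C,\eta>0$ such that $|\Phi(\omega)-\Phi(\omega')|\le Ce^{-\eta k}$ whenever $k\ge0$ and $\omega,\omega'$ agree on $[-k,k]$. Such a function need not be bounded.

\begin{proposition}\label{p:code}
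For each $\omega\in\Omega$ there is a unique point $\Pi\omega\in\Sigma\cap\Lambda$ whose orbit follows $\omega$, with $\omega_0$ starting at time $0$. The map $\Pi$ is continuous, and $\kappa(\Pi\omega)\ge c/4$. For every H\"older potential $V$, the functions
\[
\tau(\omega)=r_{n(\omega_0)}(\Pi\omega)\ge\eps_0,\qquad
\wh V(\omega)=\int_0^{\tau(\omega)}V(f_t\Pi\omega)\,dt
\]
are H\"older on $\Omega$.
\end{proposition}

\begin{proof}
Let $R_k\ne\emptyset$ be the set of points whose orbit follows $\omega_{-k}\dots\omega_k$, with $\omega_0$ starting at time $0$. Given two points of $R_k$, go back to the start of $\omega_{-k}$, join them there by a horizontal segment and a segment of a leaf, and flow forward again. The two points are now joined within $R_k$ by a $u$-arc $A$ and a segment $\xi$ of a leaf. By \eqref{e:exp} and \eqref{e:stable}, the lengths of $A$, $F^{n(\omega_0)}A$ and $\xi$ are at most $Ce^{-\chi\eps_0k}$.

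So the decreasing sets $\ol{R_k}$ shrink to a point $x$. Each letter has bounded return time, so the orbit of $x$ meets $\ol\Sigma$ infinitely often in both time directions. Thus $x\in\Lambda\setminus W^s(\Sing)$, and its orbit avoids $\partial\Sigma$. Finite itineraries are therefore constant near $x$, and $x$ follows $\omega$.

The bound on $\kappa$ comes from Lemma \ref{l:dist}(2) and \eqref{e:cocycle}. The H\"older estimates come from Lemma \ref{l:dist}(3), applied to $V$ and to the constant $1$.
\end{proof}

\subsection{Two schemes communicate}
\begin{proposition}\label{p:comm}
Let $(\Sigma,c)$ and $(\Sigma',c')$ be schemes for two ordinary measures.
\begin{enumerate}
\item The set $\ol{\Pi\Omega}$ meets every leaf of $\Sigma$. In particular $\#\CA\ge2$.
\item For $\omega$ in a nonempty open subset of $\Omega$, the orbit of $\Pi\omega$ visits $Y'$.
\end{enumerate}
\end{proposition}

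\begin{proof}
Take a typical point $z\in\Sigma'$ of the second measure. It is recurrent, it is not on an exceptional orbit, and it returns infinitely often to $\Sigma'\cap\{\kappa>2c'\}$. By Proposition \ref{p:ws}, $\Lambda\subset\ol{W^s(z)}$. Since every leaf of $\Sigma$ meets $\Lambda$, the set $W^s(z)$ contains a dense set of leaves of $\Sigma$.

We claim that each $y\in W^s(z)$ has arbitrarily large times $t$ with
\begin{equation}\label{e:visit}
f_ty\in\Sigma',\qquad \kappa(y,t)>c'.
\end{equation}
Indeed, some $y_1=f_sy\in\Sigma'$ lies on the leaf of a return of $z$. By Lemma \ref{l:dist}(1), $\kappa_n(y_1)>c'$ for infinitely many $n$. As $\kappa(y,s)>0$, the claim follows from \eqref{e:cocycle}.

Apply this first with both schemes equal to $(\Sigma,c)$. By \eqref{e:sync}, the points of a dense subset of $I$ follow infinite words. Cylinders shrink to points, so these points belong to $\pi\Pi\Omega$. This proves (1).

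In the general case, (1) gives a point $y\in\ol{\Pi\Omega}\cap W^s(z)$. Choose $t$ satisfying \eqref{e:visit} and $e^{\chi t}c/4>c'$. If $\Pi\omega$ is close to $y$, these three conditions hold for $\Pi\omega$ at a nearby time $t'$. Since $\kappa(\Pi\omega)\ge c/4$, \eqref{e:cocycle} gives $f_{t'}\Pi\omega\in Y'$.
\end{proof}

\section{Equilibrium states for the inducing scheme}\label{s:thermo}

Throughout this section, a scheme $(\Sigma,c)$ is fixed.

\subsection{From the shift to the flow and back}
The map $(\omega,t)\mapsto f_t\Pi\omega$ semiconjugates the suspension of $\Omega$ under $\tau$ to the flow. We call \emph{cuts} the times at which letters start. Let $m$ be a shift invariant probability with $\int\tau\,dm<\infty$, and let $\wh m$ be the image on $\Lambda$ of the normalized measure $m\times dt$. If this projection preserves entropy, Abramov's formula gives, for every $Z\in\mathbb R$,
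\begin{equation}\label{e:abramov}
h(m)+\int(\wh V-Z\tau)\,dm=\Big(h(\wh m)+\int V\,d\wh m-Z\Big)\int\tau\,dm.
\end{equation}

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item If $\nu$ is ergodic and $\nu^\Sigma(Y)>0$, then $\nu=\wh m$ for a measure $m$ satisfying \eqref{e:abramov}. We call $m$ the \emph{lift} of $\nu$.
\item If $m$ uses finitely many letters, then \eqref{e:abramov} holds and $\wh m^\Sigma(Y)\le1/\int\tau\,dm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Almost every orbit visits $Y$ infinitely often in both time directions. By \eqref{e:sync}, it follows a unique word from each visit to the next. Concatenating these words defines a measurable equivariant right inverse of the semiconjugacy. The image of $\nu$ under this map is an invariant probability on the suspension, isomorphic to $\nu$.

(2) On a finite alphabet, $\tau$ is bounded by some $T$. A preimage of $x\in\Lambda$ is determined by its set of cuts. The intervals $J_a$ are disjoint, so two preimages with a common cut have the same cuts afterwards. Hence $N$ distinct preimages have $N$ distinct cuts in a window of length $T$ far in the past, and $N\le1+T/\eps_0$. The semiconjugacy is thus finite-to-one and preserves entropy. Finally, by \eqref{e:sync}, every visit of a coded orbit to $Y$ is a cut, and cuts have mean frequency $1/\int\tau\,dm$.
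\end{proof}

\subsection{Gibbs measures}
For H\"older $\Phi$ on $\Omega$, let $p(\Phi)$ be the supremum of $h(m)+\int\Phi\,dm$ over the invariant probabilities which use finitely many letters. Write $S_k\Phi$ for Birkhoff sums and $[\,\cdot\,]$ for cylinder sets in $\Omega$. We use the following classical result.

\begin{theorem}[{\cite[Chapter 2]{MU}, \cite{Sa,BS}}]\label{t:gibbs}
Let $\Phi$ be H\"older on a finite or countable full shift, with $p(\Phi)<\infty$.
\begin{enumerate}
\item We have $\sum_a\sup_{[a]}e^\Phi<\infty$, and $h(m)+\int\Phi\,dm\le p(\Phi)$ for every invariant probability $m$ with $\Phi\in L^1(m)$.
\item Equality holds for at most one such $m$. This measure is Gibbs: the ratio of $m[\omega_0\dots\omega_{k-1}]$ to $e^{S_k\Phi(\omega)-kp(\Phi)}$ is bounded away from $0$ and $\infty$.
\item Let $\Psi_1,\Psi_2$ be H\"older, with $\sum_a\sup_{[a]}e^{\Phi+\delta(|\Psi_1|+|\Psi_2|)}<\infty$ for some $\delta>0$. Then $p(\Phi+s_1\Psi_1+s_2\Psi_2)$ is analytic near $s_1=s_2=0$.
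\end{enumerate}
\end{theorem}

The references treat one-sided shifts. Sinai's lemma \cite[Lemma 1.6]{Bo}, whose proof is the same for a countable alphabet, reduces to that case by adding a bounded coboundary. Item (3) is analytic perturbation of the simple isolated leading eigenvalue of the transfer operator.

\begin{proposition}\label{p:local}
Let $V$ be H\"older and $\Phi=\wh V-\CP(V)\tau$. If $\mu$ is an ergodic equilibrium state for $V$ with $\mu^\Sigma(Y)>0$, then $p(\Phi)=0$ and the lift of $\mu$ is the Gibbs measure of $\Phi$. In particular there is at most one such $\mu$.
\end{proposition}

\begin{proof}
Lemma \ref{l:lift}(2) gives $p(\Phi)\le0$. The lift $m$ of $\mu$ integrates $\Phi$, because $|\Phi|\le C\tau$. By \eqref{e:abramov}, $h(m)+\int\Phi\,dm=0$. Apply Theorem \ref{t:gibbs}.
\end{proof}

\subsection{Long letters}
\begin{lemma}\label{l:lsc}
If $\nu_j\to\mu$ weakly and $\mu(\Sing)=0$, then $\liminf_j\nu_j^\Sigma(Y)\ge\mu^\Sigma(Y)$.
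\end{lemma}

\begin{proof}
The set $Y_T=\{x\in\Sigma\cap\Lambda:\kappa(f_{-T}x,T)>c\}$ is relatively open and contains $Y$. So $\liminf_j\nu_j^\Sigma(Y_T)\ge\mu^\Sigma(Y)$. By \eqref{e:cocycle}, $\kappa(f_{-T}x)\le ce^{-\chi T}$ on $Y_T\setminus Y$. Thickening this set along the flow, and using invariance and Lemma \ref{l:max}, we get
\[
\limsup_j\nu_j^\Sigma(Y_T\setminus Y)\le C\limsup_j\nu_j\{\kappa<2ce^{-\chi T}\}\le C\mu\{|X|\le2ce^{-\chi T}\}.
\]
The last quantity tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proposition}\label{p:gap}
Suppose that $V$ has a unique equilibrium state $\mu$, and that $\mu^\Sigma(Y)>0$. Put $\Phi=\wh V-\CP(V)\tau$. Then $\sum_a\sup_{[a]}e^{\Phi+\delta\tau}<\infty$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $s_N$ be the sum of $\sup_{[a]}e^\Phi$ over the letters with $N\le\inf_{[a]}\tau<N+1$. It is finite by Theorem \ref{t:gibbs}(1). We must show that $\limsup\frac1N\log s_N<0$.

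Suppose not. Choose finitely many of these letters which contribute at least half of $s_N$. Let $m_N$ be the Bernoulli measure on them with weights proportional to $\sup_{[a]}e^\Phi$. Then
\[
h(m_N)+\int\Phi\,dm_N\ge\log s_N-C,\qquad\int\tau\,dm_N\ge N.
\]
By \eqref{e:abramov}, $h(\wh m_N)+\int V\,d\wh m_N\to\CP(V)$ along a subsequence. By (F3) and uniqueness, this subsequence converges to $\mu$. But $\wh m_N^\Sigma(Y)\le1/N$ by Lemma \ref{l:lift}(2), which contradicts Lemma \ref{l:lsc}.
\end{proof}

\section{End of the proofs of the theorems}\label{s:end}

\subsection{First part of Theorem \ref{A}}\label{ss:first}
Let $\mu$ be an ordinary equilibrium state for $V$, and take a scheme for $\mu$. By Proposition \ref{p:local}, the lift $m$ of $\mu$ is Gibbs, so it charges every open subset of $\Omega$. Thus $\ol{\Pi\Omega}\subset\operatorname{supp}\mu$. By Proposition \ref{p:comm}(1), the support of $\mu$ meets the leaf of a transitive point. It is closed and invariant, so it equals $\Lambda$.

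Fix two distinct letters. By the Gibbs property, each of them has conditional probability bounded away from $0$, given any finite past. Hence $h(m)>0$, and so $h(\mu)>0$.

Now take a scheme $(\Sigma',c')$ for any ordinary measure $\nu$. By Proposition \ref{p:comm}(2), a set of orbits of positive $\mu$-measure visits $Y'$. That is,
\begin{equation}\label{e:all}
\mu^{\Sigma'}(Y')>0.
\end{equation}
If $\nu$ is also an equilibrium state for $V$, then Proposition \ref{p:local}, applied in this scheme, gives $\mu=\nu$.

\subsection{The critical parameter; proofs of Theorems \ref{B} and \ref{C}}
Write $\CP(\beta)=\CP(\beta V)$ and $v_*=\max_{\nu\in\CE}\int V\,d\nu$. Then $\CP(\beta)\ge\beta v_*$. Put
\[
\beta_c=\inf\{\beta\ge0:\ \CP(\beta)=\beta v_*\},\qquad\inf\emptyset=+\infty.
\]
Since $\CP$ is continuous and $\CP(0)>0$, we have $\beta_c>0$.

For $0\le\beta<\beta_c$, no measure in $\CE$ is an equilibrium state. Almost all ergodic components of an equilibrium state are equilibrium states. So by \S\ref{ss:first} there is exactly one equilibrium state $\mu_\beta$, and it is ordinary. The case $\beta=0$ is Theorem \ref{C}.

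If $\beta_c<\infty$, every measure $\nu$ satisfies $h(\nu)+\beta_c(\int V\,d\nu-v_*)\le0$. In particular $\int V\,d\nu\le v_*$, which proves Theorem \ref{B}. For $\beta>\beta_c$ it follows that $h(\nu)+\beta(\int V\,d\nu-v_*)\le0$, with equality only if $\int V\,d\nu=v_*$ and $h(\nu)=0$. Ordinary equilibrium states have positive entropy, so this proves Theorem \ref{A}(2).

\subsection{End of the proof of Theorem \ref{A}}
\emph{Analyticity.} Fix $\beta_0\in[0,\beta_c)$ and a scheme for $\mu_{\beta_0}$. By (F3), ergodic equilibrium states of $\beta V$ converge to $\mu_{\beta_0}$ as $\beta\to\beta_0$. By Lemma \ref{l:lsc}, they charge $Y$ when $\beta$ is close to $\beta_0$. Proposition \ref{p:local} then gives
\[
p\big(\beta\wh V-\CP(\beta)\tau\big)=0 .
\]
Since $|\wh V|\le\|V\|_\infty\tau$, Proposition \ref{p:gap} and Theorem \ref{t:gibbs}(3) show that $(\beta,Z)\mapsto p(\beta\wh V-Z\tau)$ is analytic near $(\beta_0,\CP(\beta_0))$. Its derivative in $Z$ is at most $-\eps_0$, because $\tau\ge\eps_0$. By the implicit function theorem, $\CP$ is analytic near $\beta_0$.

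\emph{Convexity.} Being convex and analytic, $\CP$ is either strictly convex or affine on $[0,\beta_c)$. If $V$ has the same integral $v$ for all ordinary measures, then $\CP(\beta)=h_{top}+\beta v$ there.

Conversely, suppose that $\CP$ is affine. Fix $0<\beta<\beta_c$, and put $\mu=\mu_\beta$ and $v=\int V\,d\mu$. The supporting line $s\mapsto h(\mu)+sv$ coincides with $\CP$ on $[0,\beta_c)$, so $\mu$ is also the measure of maximal entropy. Take a scheme for any ordinary measure $\nu$. By \eqref{e:all} and Proposition \ref{p:local}, the lift of $\mu$ to this scheme is Gibbs for both $-h_{top}\tau$ and $-h_{top}\tau+\beta(\wh V-v\tau)$, and both have pressure $0$. Hence the Birkhoff sums of $\wh V-v\tau$ are uniformly bounded. Integrating them against the lift of $\nu$ gives $\int V\,d\nu=v$. \qed

\subsection{Proof of Theorem \ref{D}}
Item (1) is Corollary \ref{c:exc}. Note that a separatrix cannot lie in the stable manifold of a periodic orbit when these manifolds are transverse.

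\smallskip
\emph{Item (2).} Let $\mu_\gamma$ be the measure on $\gamma$, and take a scheme for it. By Proposition \ref{p:ws}, the set $B=\pi(W^s(\gamma)\cap\Sigma)$ is finite. Every cylinder is a full branch, so it meets $B$. Cylinders shrink to points, so $\Pi\Omega\subset W^s(\gamma)$. Thus $\mu_\gamma$ is the only measure which lifts to this scheme.

By Lemmas \ref{l:lsc} and \ref{l:lift}(1), $\mu_\gamma$ is therefore isolated among ergodic measures. By compactness there is $\delta>0$ such that $\int V\,d\nu\le-\delta$ for every other ergodic $\nu$. Here $v_*=0$, so $0<\CP(\beta)\le h_{top}-\beta\delta$ for $\beta<\beta_c$. Hence $\beta_c<\infty$ and $\CP(\beta_c)=0$, and $\mu_\gamma$ is an equilibrium state for $\beta_cV$.

By (F3), a limit of $\mu_\beta$ as $\beta\uparrow\beta_c$ is also an equilibrium state, and it gives $V$ an integral at most $-\delta$. One of its ergodic components is then an equilibrium state with $\int V<0$. This component has positive entropy, so it is regular and differs from $\mu_\gamma$.

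\smallskip
\emph{Item (3).} For $\rho=1$, the equation $b(b-1)^\rho=2-b$ has the simple root $b=\sqrt2$. Fix $\rho<1$ close to $1$ and a root $b$ close to $\sqrt2$. For $0<|x|\le1.1$ put
\[
T(x)=\operatorname{sgn}(x)\,(b|x|^\rho-1).
\]
Then $|T|<1$ and $\inf T'>1$. With $q=b-1$, we have $T(\pm1)=\pm q$ and $T(\pm q)=\mp q$.

Carry out the geometric Lorenz construction \cite{GW}, \cite[\S3.3]{AP}, with a linear saddle of eigenvalues $1,-2,-\rho$. Choose the affine return so that the Poincar\'e map of $S=[-1.1,1.1]\times[-1,1]$ is
\[
(x,y)\longmapsto\big(T(x),\ \tfrac12\operatorname{sgn}(x)+\eps x^2y\big).
\]
Let $\Lambda$ be the resulting attracting set. For small $\eps$, the invariant $y$-direction is contracted, and is dominated by the quotient cocycle. In the quotient, a return multiplies area by $T'(x)$ and takes time $\log(1/|x|)+O(1)$. Since $\log T'(x)$ is at least a positive constant times the return time, area is uniformly expanded. So $\Lambda$ is singular hyperbolic. The customary assumption $T'>\sqrt2$ serves only to ensure transitivity, which we check directly.

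The map $T$ sends $(-q,0)$ onto $(q,1)$, and $(0,q)$ onto $(-1,-q)$. It sends both $(q,1)$ and $(-1,-q)$ onto $(-q,q)$. It is thus an irreducible expanding Markov map of $[-1,1]$, and it has a dense orbit. Let $w\in S$ lie over such an orbit. A point of $\Lambda\cap S$ either lies on a separatrix, or is for every $n$ the $n$-th return of a point over $[-1,1]$. In the first case it belongs to $\omega(w)$ because the returns of $w$ approach $x=0$ from both sides. In the second case it does because vertical segments are contracted. So $\omega(w)=\Lambda$. In particular $\Lambda\cap S$ projects onto $[-1,1]$, and we may take $w\in\Lambda$. Thus $\Lambda$ is a singular hyperbolic attractor.

Let $\gamma$ be the periodic orbit over $\{q,-q\}$. We have $T^{-1}\{\pm q\}=\{\pm q,\pm1\}$ and $T^{-1}\{\pm1\}=\emptyset$. So $W^s(\gamma)$ meets $S$ in only four vertical segments, and $\gamma$ is exceptional. \qed

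\end{document}
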